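\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\LOC}{\mathsf{LOC}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}

\title{Hardness of search and sampling on random graphs without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
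\maketitle

\begin{abstract}
We prove hardness of search and sampling on sparse random graphs for algorithms that need not be stable. The algorithms have unlimited computational power, but learn about the graph only by exchanging symbols across its edges, as belief propagation, Glauber dynamics and matrix-vector multiplication do. For every optimization problem with a bounded local objective there is a sharp threshold at $\frac12\log_2 n$ bits per edge in each direction. Below it, no algorithm beats the best local algorithm except with exponentially small probability, even with $o(n)$ bits of advice. Above it, a near-optimal solution can be found. For the anti-ferromagnetic Ising model on random $d$-regular graphs, we show that for every $d\ge3$ and every inverse temperature beyond the Kesten--Stigum threshold, sampling in $W_2$ distance takes $\Theta(\log n)$ bits per edge.

Our techniques use neither the overlap gap property nor disorder chaos. An entropy identity shows that the messages of any such algorithm look like messages on a tree. A rejection argument then turns them into an actual local algorithm, with a loss that does not depend on the number of rounds.
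\end{abstract}

\section{Introduction}

Spin systems and constraint satisfaction problems on sparse random graphs are a standard testing ground for average-case complexity. Each model poses two computational problems. The \emph{search problem} is to find a configuration of low energy, and the \emph{sampling problem} is to draw a configuration from the Gibbs measure.

Many of the best known search algorithms are \emph{local}: each vertex decides its spin from a random labeling of a bounded neighborhood. El Alaoui, Montanari and Sellke~\cite{AMS23} gave such an algorithm for maximum cut at large degree. Local algorithms also have limits. Gamarnik and Sudan~\cite{GS17} showed that they miss the largest independent sets of random regular graphs of large degree, and Rahman and Vir\'ag~\cite{RV17} showed that they lose a factor of two. Whether any efficient algorithm does better is a central open question. For sampling, recent algorithms reach the reconstruction threshold for colorings~\cite{GZ26}; see~\cite{BHLLR26} for algorithms for the anti-ferromagnetic Ising model up to the Kesten--Stigum threshold.

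Most evidence of hardness concerns \emph{stable} algorithms, whose output changes little when the input is perturbed. For search, these are obstructed by the overlap gap property~\cite{GS17,CGPR19,GJW24,Wei22,BH21,HS22}. For sampling, El Alaoui, Montanari and Sellke~\cite{AMS22} showed that disorder chaos obstructs them in the Sherrington--Kirkpatrick model. Huang, Perkins and Potechin~\cite{HPP24} carried this obstruction over to the anti-ferromagnetic Ising model on random graphs of large average degree, at temperatures that asymptotically match the Kesten--Stigum threshold.

Stability is a serious restriction. An algorithm may lose it by sorting the vertices, by tuning its parameters to the instance, or by keeping the best of many runs. There are also problems that have the overlap gap property or disorder chaos and can still be solved in polynomial time~\cite{LS25,MS25}. This raises the question of whether the predicted barriers survive when arbitrary global computation is allowed. We show that they do, until the algorithm has communicated enough to identify the graph (for search) or a constant fraction of that amount (for sampling).

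\subsection{Main Results}

We work in a configuration model that includes the usual random constraint satisfaction problems. Each vertex $v\in[n]$ has a \emph{type} $\tau_v$ from a countable set. A type $\tau$ specifies a degree $d_\tau$ and a \emph{color} $c_\tau(i)$ for each half-edge $i\in[d_\tau]$. The colors form a finite set with an involution $c\mapsto\bar c$. The graph $G$ is a uniformly random perfect matching of the half-edges in which color $c$ is always matched to color $\bar c$. We assume that such a matching exists, that the empirical distribution $p_n$ of the types converges to a probability distribution $p$, and that the average degree converges to $\bar d=\sum_\tau p(\tau)d_\tau\in(0,\infty)$.

One type and one color give the random $d$-regular multigraph $\bG_{n,d}$. The Poissonized model of~\cite{HPP24} has this form once we condition on its degrees. So does the factor graph of random $k$-SAT, with colors recording the side and the sign of each half-edge.

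Fix a finite set $\Omega$ of spins and a function $f$ with values in $[0,1]$. The value of $x\in\Omega^n$ is
\[
\val(G,x)=\frac1n\sum_{v=1}^n f\big(\tau_v,\,x_v,\,(x_u)_{u\sim v}\big),
\]
where the neighbors of $v$ are listed in the order of its half-edges.

\begin{definition}\label{def:exchange}
An \emph{exchange algorithm} knows the vertices and their types, but not the matching. In each round it writes a symbol from a finite alphabet on every half-edge, and is then told, for every half-edge, the symbol written on its partner. The symbols it writes, and its final output $x\in\Omega^n$, are arbitrary randomized functions of everything it has seen. It has \emph{$L$ bits of advice} if it is first given an $L$-bit string that is an arbitrary function of $G$.

The \emph{transcript} of a half-edge consists of its color and the symbols written and received on it. The algorithm has \emph{width} $M$ if all transcripts lie in a fixed set of size $M$, for every graph and every advice string. A \emph{$b$-bit algorithm} uses $b$ rounds and a binary alphabet, so its width is $O(4^b)$.
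\end{definition}

One round can multiply the adjacency matrix by any vector with entries from the alphabet, or perform one iteration of belief or survey propagation with quantized messages. Any computation on the collected data is allowed between rounds. Small width does not force few rounds. For example, $n^{1/5}$ rounds in which each half-edge writes at most two non-blank bits have width $o(n)$.

A \emph{local algorithm} is an exchange algorithm without advice in which every vertex acts on its own type, the transcripts of its own half-edges, and private randomness. Its rule, alphabets and number of rounds do not depend on $n$. Its value converges in probability to a constant, and we write $\LOC$ for the supremum of these constants. This is the usual factor of i.i.d.\ value of the problem.

\begin{theorem}\label{thm:search}
Fix a random graph model and an objective as above.
\begin{enumerate}
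\item[(a)] For every $\epsilon>0$ there is $c>0$ such that the output $x$ of any sequence of exchange algorithms with width $o(n)$ and $o(n)$ bits of advice satisfies, for all large $n$,
\[
\Pr\big[\val(G,x)\ge\LOC+\epsilon\big]\le e^{-cn}.
\]
In particular, this holds for $b$-bit algorithms when $b-\frac12\log_2n\to-\infty$. If the degrees are bounded, one can take $c=\Omega(\epsilon^2)$.
\item[(b)] If $b-\frac12\log_2n\to+\infty$, there is a $b$-bit algorithm without advice whose output satisfies $\val(G,x)\ge\max_{x'}\val(G,x')-o(1)$ with high probability.
\end{enumerate}
\end{theorem}

Thus the best achievable value stays at $\LOC$ until the communication suffices to identify almost every edge, and then it jumps to the optimum. Part (a) holds at every degree and needs no information about the solution space. It also covers the best of $e^{o(n)}$ runs. For a single local algorithm an exponential bound follows from bounded differences, but the rate obtained in that way deteriorates with the number of rounds. Here the rate is uniform.

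Every upper bound on $\LOC$ now applies to this much larger class. For instance, let $f$ be the indicator that $x_v=1$ and that all neighbors of $v$ have spin $0$. Rahman and Vir\'ag~\cite{RV17} proved that $\LOC\le(1+o_d(1))(\log d)/d$ on $\bG_{n,d}$, while the optimum is $(2+o_d(1))(\log d)/d$.

\begin{corollary}
For every $\epsilon>0$ and all sufficiently large $d$, an exchange algorithm with width $o(n)$ and $o(n)$ bits of advice finds an independent set of size $(1+\epsilon)n(\log d)/d$ in $\bG_{n,d}$ with probability $e^{-\Omega(n)}$.
\end{corollary}

Theorem~\ref{thm:search} also rules out sampling from any Gibbs measure whose typical value exceeds $\LOC$, such as the hard-core model at large degree and fugacity. In the Ising model, sampling is expected to be hard even where search is easy, so a different argument is needed. For $\beta>0$ let
\[
\mu_{\beta,G}(\sigma)\propto\exp\Big(-\beta\sum_{uv\in E(G)}\sigma_u\sigma_v\Big),\qquad\sigma\in\{-1,1\}^n.
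\]
Let $W_{2,n}(\mu,\mu')$ be the infimum of $(\E\|\sigma-\sigma'\|_2^2/n)^{1/2}$ over couplings of $\mu$ and $\mu'$. Write $\mu^{\mathsf{ALG}}_G$ for the law of an algorithm's output given $G$.

\begin{theorem}\label{thm:sampling}
Let $d\ge3$ and $(d-1)\tanh^2\beta>1$. There is $\kappa=\kappa(d,\beta)>0$ such that every sequence of $b$-bit algorithms with $b\le(\log n)/(8d)$ and at most $n^{3/4}$ bits of advice satisfies
\[
\liminf_{n\to\infty}\ \E_{G\sim\bG_{n,d}}\Big[W_{2,n}\big(\mu^{\mathsf{ALG}}_G,\mu_{\beta,G}\big)\Big]\ge\kappa.
\]
\end{theorem}

The condition on $\beta$ is exactly the Kesten--Stigum bound, which is the replica symmetry breaking threshold of this model~\cite{CLMS22}. The order $\log n$ is optimal, because with $\lceil\log_2(dn)\rceil$ bits each half-edge can send its name, after which the algorithm can sample exactly.

These are unconditional lower bounds in a query model, and they do not rule out all polynomial-time algorithms. We do not claim that the class contains every stable algorithm, so the results complement~\cite{HPP24}. We have not determined the best constant in Theorem~\ref{thm:sampling}.

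\subsection{Techniques}

The proof of Theorem~\ref{thm:search}(a) has two steps.
\begin{enumerate}
\item We bound the probability that the transcripts have given statistics. The exponent turns out to control two relative entropies. They measure how far the symbols arriving at a vertex are from being independent, and how far the two symbols crossing an edge are from being independent, given the history of each edge. On a tree both would vanish. The computation done between rounds drops out of this bound.
\item We show that approximate independence can be made exact. Each vertex imitates a random vertex of the given algorithm. Occasionally it abandons the imitation, and from then on it writes the symbols needed to restore the correct distribution on each edge. Its neighbors therefore always see the correct distribution, and errors do not spread.
\end{enumerate}
The second step is the main new ingredient. A direct comparison with the tree would lose a constant factor in every round. Our loss is independent of the number of rounds, which is what gives the sharp threshold.

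For Theorem~\ref{thm:sampling}, we run the algorithm twice on the same graph under independent random relabelings. The entropy bound shows that the two outputs have negligible overlap. On the other hand, two Gibbs samples have nonzero overlap at every $\beta$ beyond the Kesten--Stigum threshold. Comparing overlaps to bound $W_{2,n}$ follows~\cite{AMS22,HPP24}.

The counting in the first step is the first moment computation behind Bowen's $f$-invariant and the entropy inequalities for typical processes~\cite{Bow10,BS18,BC15}. We combine it with causal conditioning in the sense of Massey~\cite{Mas90}. Describing a branch of a tree by its response to incoming symbols is the dynamic cavity method~\cite{KM11}. Rejection sampling of transcripts is familiar from interactive compression~\cite{BR11}, and cutting random edges is standard in the cavity method on regular graphs~\cite{CP19}.

The closest earlier results we know remove particular kinds of global control: prioritized greedy steps~\cite{HW18} and preprocessing~\cite{Cso12}. For dense estimation problems, lower bounds for adaptive matrix-vector queries and for first order methods appear in~\cite{SER18,CMW20}.

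\subsection{Organization}

Section~\ref{sec:overview} sets up notation, states five propositions, and derives both theorems from them. Sections~\ref{sec:entropy} and~\ref{sec:correction} carry out the two steps above. Section~\ref{sec:tworuns} treats independent runs, and Section~\ref{sec:overlap} bounds the overlap of the Gibbs measure.

\section{Overview of the proof}\label{sec:overview}

Logarithms are natural unless a base is shown. We write $H$ for entropy, $\KL$ for relative entropy, $\TV$ for total variation distance, and $\Hel(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$. Recall that $\TV\le\Hel$ and $\Hel^2\le\KL$.

\paragraph{Transcripts}
We append to every algorithm a last round in which each vertex declares its output and writes it on all of its half-edges. This multiplies the width by at most $|\Omega|^2$. Let $K$ be the resulting number of rounds and $D$ the number of half-edges.

The \emph{action} $y^k$ of a vertex in round $k$ is the tuple of symbols it writes, together with its declared output if $k=K$. Let $z^k$ be the tuple it receives. Its \emph{star transcript} is $s=(\tau,y^1,z^1,\dots,y^K,z^K)$, and $a_i$ denotes the transcript of its $i$th half-edge. The \emph{history} $h^k$ of a half-edge is the part of its transcript before round $k$, including the color. A bar denotes the view from the other end of the edge. That is, $\bar a$ and $\bar h$ are obtained by replacing $c$ with $\bar c$ and swapping written and received symbols.

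For a law $\mu$ on star transcripts, put $d_\mu=\E_\mu[d_\tau]$ and define its \emph{half-edge marginal}
\[
\mu_E(a)=\frac1{d_\mu}\,\E_\mu\big[\#\{i:a_i=a\}\big].
\]
We call $\mu$ \emph{symmetric} if $\mu_E(a)=\mu_E(\bar a)$ for all $a$. The empirical law of the star transcripts in any run is symmetric. For symmetric $\mu$ with finite support, define
\begin{equation}\label{eq:I}
I(\mu)=\frac{d_\mu}{2}\,H_{\mu_E}(a\mid c)-\sum_{k=1}^KH_\mu\big(z^k\mid\tau,y^{\le k},z^{<k}\big).
\end{equation}

\begin{proposition}\label{prop:ld}
Consider an algorithm without advice that has $M$ possible half-edge transcripts. Let $\cE$ be an event of positive probability, determined by the star transcripts, on which the number of half-edges with each transcript is constant. Let $\mu$ be the law of the star transcript of a uniformly random vertex, conditioned on $\cE$. Then
\[
\Pr[\cE]\le\exp\big(-nI(\mu)+O(M\log(2+D/M))\big),
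\]
with an absolute implied constant.
\end{proposition}

\paragraph{Idealized stars}
A \emph{vertex rule} $A$ chooses the action of a vertex in each round from its type, its earlier transcript and private randomness. An \emph{edge kernel} $P$ gives a distribution $P_k(\cdot\mid h)$ on the alphabet for each round $k$ and history $h$. These define two laws.
\begin{itemize}
\item $\lambda(p,A,P)$ is a law on star transcripts. Draw $\tau\sim p$. In round $k$, choose the action by $A$, and let each half-edge $i$ independently receive a symbol from $P_k(\cdot\mid h_i^k)$.
\item $\rho(q,P)$ is a law on half-edge transcripts. Draw the color from $q$. In round $k$, independently draw the received symbol from $P_k(\cdot\mid h^k)$ and the written symbol from $P_k(\cdot\mid\bar h^k)$.
\end{itemize}
Given a symmetric $\mu$, let $A^\mu$ choose $y^k$ from its conditional law under $\mu$ given $(\tau,y^{<k},z^{<k})$. Let $P^\mu_k(\cdot\mid h)$ be the conditional law under $\mu_E$ of the symbol received in round $k$ given $h^k=h$. Conditional laws on null events are chosen arbitrarily.

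\begin{proposition}\label{prop:factor}
Let $\mu$ be symmetric with finite support, with type marginal $p_\mu$, and let $q_\mu$ be the color marginal of $\mu_E$. Then
\[
\KL\big(\mu\,\|\,\lambda(p_\mu,A^\mu,P^\mu)\big)\le2I(\mu),\qquad
\KL\big(\mu_E\,\|\,\rho(q_\mu,P^\mu)\big)\le\frac{2I(\mu)}{d_\mu}.
\]
\end{proposition}

\paragraph{Local algorithms on the tree}
Let $q$ be the limiting distribution of the color of a random half-edge. The local weak limit of $G$ is the following unimodular tree $\bT$. The root has type drawn from $p$. Behind a half-edge of color $c$ lies a vertex of type $\tau$, entered through its half-edge $i$, with probability proportional to $p(\tau)\one\{c_\tau(i)=\bar c\}$. Its other half-edges are treated in the same way, independently. The limiting value of a local algorithm is the expectation of $f$ at the root of $\bT$.

\begin{proposition}\label{prop:correct}
Let $A$ be a vertex rule and $P$ a strictly positive edge kernel. Put $\lambda=\lambda(p,A,P)$ and $\rho=\rho(q,P)$. There is a local algorithm whose star transcript at the root of $\bT$ has a law $\lambda'$ satisfying
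\[
\TV(\lambda',\lambda)\le4\bar d\cdot\Hel(\lambda_E,\rho).
\]
\end{proposition}

These three propositions give the theorem on search.

\begin{proof}[Proof of Theorem~\ref{thm:search}]
(a) By a union bound over the $e^{o(n)}$ advice strings, we may assume there is no advice. Since $M=o(n)$ and $D=O(n)$, the vector of transcript counts takes at most $\binom{D+M}{M}=e^{o(n)}$ values. It therefore suffices to bound the probability of the event $\cE$ that $\val(G,x)\ge\LOC+\epsilon$ and that the counts take one given value. Let $\mu$ be as in Proposition~\ref{prop:ld} and put $t=I(\mu)$. Then $\Pr[\cE]\le e^{-tn+o(n)}$, and we must bound $t$ from below. We may assume $t\le1$.

Let $A=A^\mu$. Let $P$ be $P^\mu$ mixed with a multiple of the uniform distribution, so small that the relative entropies in Proposition~\ref{prop:factor} increase by $o(1)$. Put $\lambda=\lambda(p,A,P)$ and $\rho=\rho(q,P)$. Replacing $p_\mu=p_n$ by $p$ and $q_\mu$ by $q$ moves the idealized laws by $o(1)$ in Hellinger distance. Hence
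\[
\Hel(\mu,\lambda)\le\sqrt{2t}+o(1),\qquad\Hel(\mu_E,\rho)\le\sqrt{2t/\bar d}+o(1).
\]
Let $T(\Delta)=\sup_n\sum_{\tau:d_\tau>\Delta}d_\tau(p_n(\tau)+p(\tau))$. Convergence of the average degree implies that $T(\Delta)\to0$ as $\Delta\to\infty$. The map $(s,i)\mapsto a_i$ does not increase the Hellinger distance between finite measures. So for every fixed $\Delta\ge1$,
\[
\bar d\cdot\Hel(\mu_E,\lambda_E)^2\le\sum_sd_\tau\big(\sqrt{\mu(s)}-\sqrt{\lambda(s)}\big)^2+o(1)\le2\Delta t+T(\Delta)+o(1).
\]
By the triangle inequality and Proposition~\ref{prop:correct}, some local algorithm has a star law $\lambda'$ with
\begin{equation}\label{eq:delta}
\delta:=\TV(\lambda',\mu)\le C\big(\sqrt{\Delta t}+\sqrt{T(\Delta)}\big)+o(1),
\end{equation}
where $C$ depends only on $\bar d$. This local algorithm depends on $n$, but for each $n$ its value on $\bT$ is at most $\LOC$.

Let $F(s)$ be $f$ evaluated at the type, the declared output, and the symbols received in the last round. Then $\E_\mu F\ge\LOC+\epsilon$. Call a vertex \emph{dishonest} if some symbol it writes in the last round differs from its declared output. This has probability $0$ under $\mu$, and so at most $\delta$ under $\lambda'$. If the root has no dishonest neighbor, then $F$ is its true contribution to the value. By unimodularity, for every $\Delta'$ the expected number of dishonest neighbors of the root is
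\[
\E_{\lambda'}\big[d_\tau\one\{\text{dishonest}\}\big]\le\Delta'\delta+T(\Delta').
\]
It follows that $\LOC\ge\LOC+\epsilon-(1+\Delta')\delta-T(\Delta')$.

Choose $\Delta'$ with $T(\Delta')\le\epsilon/2$, so that $\delta\ge\epsilon/(2+2\Delta')$. Then choose $\Delta$ so that $C\sqrt{T(\Delta)}$ is at most half of this lower bound. Now \eqref{eq:delta} bounds $t$ from below, for large $n$, by a positive constant depending only on $\epsilon$ and the model. If the degrees are bounded, take $\Delta=\Delta'$ to be the maximum degree, which gives $t=\Omega(\epsilon^2)$.

(b) Write $b$ independent uniform bits on each half-edge. If a half-edge has transcript $a$, its partner has transcript $\bar a$. The probability that some other half-edge also has transcript $\bar a$ is at most $D4^{-b}+2^{-b}=o(1)$. So with high probability all but $o(n)$ edges are identified. Complete them arbitrarily and optimize by exhaustive search. Only $o(n)$ terms of the objective are affected.
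\end{proof}

\paragraph{Overlaps}
For the sampling theorem we have $G\sim\bG_{n,d}$ and $\Omega=\{-1,1\}$. Define the magnetization and the \emph{centered overlap} by
\[
m(\sigma)=\frac1n\sum_v\sigma_v,\qquad R(\sigma,\sigma')=\frac1n\sum_v\big(\sigma_v-m(\sigma)\big)\big(\sigma'_v-m(\sigma')\big).
\]
We write $\langle\cdot\rangle_G$ for the average over independent samples from $\mu_{\beta,G}$.

A \emph{relabeling} permutes the vertices and permutes the half-edges at each vertex. The \emph{symmetrization} of an algorithm applies a uniformly random relabeling to $G$, runs the algorithm with the advice for the relabeled graph, and undoes the relabeling.

\begin{proposition}\label{prop:tworuns}
For an algorithm as in Theorem~\ref{thm:sampling}, let $x$ and $x'$ be the outputs of two independent runs of its symmetrization on the same graph. Then $\E[R(x,x')^2]\to0$.
\end{proposition}

\begin{proposition}\label{prop:overlap}
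If $d\ge3$ and $(d-1)\tanh^2\beta>1$, then $\liminf_{n\to\infty}\E\langle R(\sigma,\sigma')^2\rangle_G>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Given $G$, let $\sigma\sim\mu_{\beta,G}$ be independent of the output $x$. We have $|R|\le1$, and $R$ is $1$-Lipschitz in each argument for the norm $\|\cdot\|_2/\sqrt n$. Therefore
\begin{equation}\label{eq:w2}
2\,\E\big[W_{2,n}(\mu_G^{\mathsf{ALG}},\mu_{\beta,G})\big]\ge\E\langle R(\sigma,\sigma')^2\rangle_G-\E[R(x,\sigma)^2].
\end{equation}
The law of $G$ is invariant under relabeling, and the Gibbs measure is equivariant. So the last term does not change if we symmetrize the algorithm. Having done so, let $\tilde x=x-m(x)\one$ and $\Sigma=\E[\tilde x\tilde x^{\mathsf T}\mid G]$. Then
\[
\E[R(x,\sigma)^2]=\frac{\E[\sigma^{\mathsf T}\Sigma\sigma]}{n^2}\le\Big(\frac{\E\|\Sigma\|_F^2}{n^2}\Big)^{1/2}=\big(\E[R(x,x')^2]\big)^{1/2}.
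\]
This tends to zero by Proposition~\ref{prop:tworuns}. The theorem follows from \eqref{eq:w2} and Proposition~\ref{prop:overlap}.
\end{proof}

\section{The probability of a collection of transcripts}\label{sec:entropy}

In this section we prove Propositions~\ref{prop:ld} and~\ref{prop:factor}. Let $\mathbf y$ and $\mathbf z$ denote the actions and received symbols of all vertices in all rounds. For an algorithm without advice, put
\[
\mathcal A(\mathbf y\,\|\,\mathbf z)=\prod_{k=1}^K\Pr\big[\text{the algorithm plays }\mathbf y^k\mid\mathbf y^{<k},\mathbf z^{<k}\big].
\]
We extend the algorithm arbitrarily to answers that no graph could produce. Call $G$ \emph{compatible} with $(\mathbf y,\mathbf z)$ if it matches every half-edge with transcript $a$ to one with transcript $\bar a$. The algorithm's randomness is independent of $G$, so
\begin{equation}\label{eq:product}
\Pr[\mathbf y,\mathbf z]=\mathcal A(\mathbf y\,\|\,\mathbf z)\cdot\Pr[G\text{ is compatible with }(\mathbf y,\mathbf z)].
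\end{equation}

\begin{lemma}\label{lem:matching}
If the half-edge transcripts have empirical law $\nu$ and lie in a set of size $M$, then the probability that $G$ is compatible with them depends only on $\nu$, and is at most
\[
\exp\Big(-\frac D2H_\nu(a\mid c)+O(M\log(2+D/M))\Big).
\]
\end{lemma}

\begin{proof}
Let $N_a=D\nu(a)$. If a compatible matching exists, the number of them is the product of $N_a!$ over unordered pairs $\{a,\bar a\}$ with $a\ne\bar a$, times the product of $(N_a-1)!!$ over $a=\bar a$. By Stirling's formula, its logarithm is
\[
\frac12\sum_aN_a\log(N_a/e)+O\Big(\sum_a\log(2+N_a)\Big).
\]
By concavity, the error is $O(M\log(2+D/M))$. The same formula with colors in place of transcripts counts all admissible matchings. Subtracting the two gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ld}]
On $\cE$ the compatibility probability is a constant $\chi$, and the empirical law of the half-edge transcripts is $\mu_E$. Define
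\[
Q'(\mathbf y,\mathbf z)=\mathcal A(\mathbf y\,\|\,\mathbf z)\prod_{v=1}^n\prod_{k=1}^K\mu\big(z_v^k\mid\tau_v,y_v^{\le k},z_v^{<k}\big).
\]
This is a probability distribution. It describes the algorithm when the answers at different vertices are generated independently from the conditional laws of $\mu$.

Let $Q$ be the true law of $(\mathbf y,\mathbf z)$ conditioned on $\cE$. By \eqref{eq:product}, the factor $\mathcal A$ cancels in $Q/Q'$. By the definition of $\mu$,
\[
0\le\KL(Q\,\|\,Q')=\log\chi-\log\Pr[\cE]+n\sum_kH_\mu\big(z^k\mid\tau,y^{\le k},z^{<k}\big).
\]
Lemma~\ref{lem:matching} with $D=nd_\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $\lambda$ and $\rho$ be the two idealized laws in the statement. In entropies under $\mu_E$, the letters $y^k$ and $z^k$ denote the single symbols written and received on the half-edge. Put
\[
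U=\sum_kH_\mu\big(z^k\mid\tau,y^{\le k},z^{<k}\big),\qquad V=H_{\mu_E}(a\mid c),\qquad J=\sum_kH_{\mu_E}(z^k\mid h^k).
\]
By symmetry, the conditional law of $y^k$ given $h^k$ is $P^\mu_k(\cdot\mid\bar h^k)$, and $\sum_kH_{\mu_E}(y^k\mid h^k)=J$. The chain rule gives
\[
\KL(\mu\,\|\,\lambda)=d_\mu J-U,\qquad\KL(\mu_E\,\|\,\rho)=2J-V.
\]
Comparing with \eqref{eq:I}, we obtain the identity
\begin{equation}\label{eq:balance}
I(\mu)=\KL(\mu\,\|\,\lambda)-\frac{d_\mu}2\KL(\mu_E\,\|\,\rho).
\end{equation}
Entropy is at most cross-entropy. We apply this to the prediction of $z^k$ by the product of the laws $\mu_E(z_i^k\mid h_i^k,y_i^k)$ over the half-edges $i$ of the star. It gives
\[
U\le d_\mu\sum_kH_{\mu_E}(z^k\mid h^k,y^k)=d_\mu(V-J).
\]
Equivalently, $\KL(\mu\,\|\,\lambda)\ge d_\mu\KL(\mu_E\,\|\,\rho)$. Both claims follow from this and \eqref{eq:balance}.
\end{proof}

\section{Correcting a vertex rule}\label{sec:correction}

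In this section we prove Proposition~\ref{prop:correct}. We first show that an idealized star is realized on the tree whenever its half-edge marginal is exactly right.

\begin{lemma}\label{lem:consistent}
Let $P$ be strictly positive, and suppose that $\lambda(p,A,P)$ has half-edge marginal $\rho(q,P)$. If every vertex of $\bT$ follows $A$, then the star transcript of the root has law $\lambda(p,A,P)$.
\end{lemma}

\begin{proof}
Call the part of $\bT$ behind a half-edge its \emph{branch}. The branches at a vertex are independent given its type, and each interacts with the rest of the tree only through one edge. Let $P^*_k(\cdot\mid h)$ be the law of the answer of a random branch in round $k$, given that the half-edge leading to it has history $h$. This law does not depend on how the symbols fed to the branch are chosen, provided they depend on the branch only through its earlier answers. It suffices to prove $P^*_k=P_k$, which we do by induction on $k$.

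Take a branch behind a half-edge of color $c$, and in each round $j<k$ feed it a symbol drawn from $P_j(\cdot\mid\bar h^j)$. By the induction hypothesis, the top vertex of the branch then receives symbols distributed according to $P$ on all of its half-edges in these rounds. Its type $\tau$ and entry half-edge $i$ have probability proportional to $p(\tau)\one\{c_\tau(i)=\bar c\}$.

Consider the history of the entry half-edge together with the symbol written on it in round $k$. Their law is given by the half-edge marginal of $\lambda(p,A,P)$ conditioned on the color $\bar c$. By assumption this marginal is $\rho(q,P)$. Under it, every history $\bar h$ of color $\bar c$ has positive probability, and the symbol written next has law $P_k(\cdot\mid h)$. Thus $P_k^*=P_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
We construct a rule $A'$ such that $\lambda'=\lambda(p,A',P)$ has half-edge marginal exactly $\rho$ and is close to $\lambda$. Lemma~\ref{lem:consistent} then finishes the proof.

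For a half-edge, let $g^k=(h^k,y^k)$ be its history together with the symbol written in round $k$. We use $\rho$ and $\lambda_E$ also for their marginals on $h^k$ and on $g^k$. When $\lambda_E(g^k)>0$, define
\[
\ell_k(g^k)=\rho(g^k)/\lambda_E(g^k).
\]
Since $g^{k+1}$ determines $g^k$, the sequence $(\ell_k)$ is a nonnegative supermartingale under $\lambda_E$.

At the start, a vertex draws an independent uniform $U_i\in[0,1]$ for each half-edge $i$. In round $k$, if it has not yet abandoned $A$, it uses $A$ to propose an action. It takes this action if $U_i\le\ell_k(g_i^k)$ for every $i$, where $g_i^k$ is formed with the proposed symbol. Otherwise it \emph{abandons} $A$, in this round and all later rounds.

Before saying what it does then, we look at the vertices that have not abandoned. Let $\alpha_k(g)$ be $1/\bar d$ times the expected number of half-edges $i$ with $g_i^k=g$ at a vertex that is still following $A$ after the test in round $k$. Until it abandons, the vertex can be coupled to agree with a sample from $\lambda$ that is independent of the $U_i$. Hence
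\[
\alpha_k(g)\le\lambda_E(g)\min\{1,\ell_k(g)\}\le\rho(g).
\]
The measure $r_k=\rho-\alpha_k$ is therefore nonnegative. A vertex that has abandoned $A$ writes, on a half-edge with history $h$, the symbol $y$ with probability proportional to $r_k(h,y)$. Its declared output is arbitrary. This completes the definition of $A'$.

We check by induction that $\lambda'_E=\rho$. Suppose that $h^k$ has law $\rho$ under $\lambda'_E$, which is true for $k=1$. The mass of half-edges that have history $h$ and belong to a vertex that has abandoned by round $k$ is then
\[
\rho(h)-\sum_y\alpha_k(h,y)=\sum_yr_k(h,y).
\]
So $g^k$ has law $\alpha_k+r_k=\rho$. The received symbol is drawn independently from $P_k(\cdot\mid h^k)$, as it is under $\rho$. Thus $h^{k+1}$ has law $\rho$.

Finally, $\TV(\lambda',\lambda)$ is at most the probability of ever abandoning. A union bound over the half-edges gives
\[
\TV(\lambda',\lambda)\le\bar d\;\E_{\lambda_E}\Big[\max_k(1-\ell_k)_+\Big]\le2\bar d\;\E_{\lambda_E}\Big[\max_k\big(1-\sqrt{\ell_k}\big)_+\Big].
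\]
The function $\ell\mapsto(1-\sqrt\ell)_+$ is convex and nonincreasing, so $(1-\sqrt{\ell_k})_+$ is a submartingale. By Doob's $L^2$ inequality, the right side is at most
\[
4\bar d\,\Big(\E_{\lambda_E}\big[(1-\sqrt{\ell_K})^2\big]\Big)^{1/2}\le4\bar d\cdot\Hel(\lambda_E,\rho).\qedhere
\]
\end{proof}

\section{The overlap of two independent runs}\label{sec:tworuns}

In this section we prove Proposition~\ref{prop:tworuns}. Here $K\le(\log n)/(8d)+1$. Performed simultaneously, the two runs form one exchange algorithm whose symbols are pairs of bits. A joint star transcript $(s,s')$ takes at most $S=16^{dK}=O(n^{0.35})$ values.

Let $\mu$ be the empirical law of the joint star transcripts, with the half-edges of each vertex listed in a uniformly random order. Write $s^{<k}$ for the part of $s$ before round $k$, and define
\[
\Gamma(\mu)=\sum_k\Big[H_\mu(y^k\mid s^{<k})+H_\mu(y'^k\mid s'^{<k})-H_\mu(y^k,y'^k\mid s^{<k},s'^{<k})\Big].
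\]
The $k$th term is the expected relative entropy of the conditional law of $(y^k,y'^k)$ with respect to $\mu(y^k\mid s^{<k})\,\mu(y'^k\mid s'^{<k})$. In particular, it is nonnegative.

\begin{lemma}\label{lem:gamma}
With high probability, $I(\mu)+\Gamma(\mu)\le\eta^2$, where $\eta=2n^{-1/8}$.
\end{lemma}

\begin{proof}
Fix an advice string for each run, and fix a possible value of $\mu$. Consider a collection of joint transcripts with this value. Let $\mathcal A(\mathbf y\,\|\,\mathbf z)$ be the kernel of the symmetrized first run. Each of its $K$ factors is invariant under relabelings. We claim that
\begin{equation}\label{eq:symkernel}
\mathcal A(\mathbf y\,\|\,\mathbf z)\le(n+1)^{KS}\exp\Big(-n\sum_kH_\mu(y^k\mid s^{<k})\Big).
\end{equation}

Fix the first run's transcripts before round $k$. Let $O$ be the set of choices of $\mathbf y^k$ that give the same law of $(s^{<k},y^k)$ as the actual choice, again with half-edges in random order. Any two elements of $O$ differ by a relabeling that fixes the past. So the $k$th factor of $\mathcal A$ is at most $1/|O|$.

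Now suppose that each vertex chose its action independently from $\mu(\cdot\mid s^{<k})$. Every element of $O$ would have probability $\exp(-nH_\mu(y^k\mid s^{<k}))$. The set $O$ would have probability at least $(n+1)^{-S}$, because it is the event that certain multinomial counts equal their means, which is their most likely value. This bounds $|O|$ from below and proves \eqref{eq:symkernel}. The same bound holds for the second run.

There are at most $e^{nH(\mu)}$ collections with the given $\mu$, since each has probability $e^{-nH(\mu)}$ under $\mu^{\otimes n}$. We combine this with \eqref{eq:product}, Lemma~\ref{lem:matching} and \eqref{eq:symkernel}, and expand $H(\mu)$ by the chain rule. The probability of seeing $\mu$ is then at most
\[
\exp\big(-n(I(\mu)+\Gamma(\mu))+O(KS\log n)\big).
\]
A union bound over at most $(n+1)^S$ values of $\mu$ and $4^{n^{3/4}}$ pairs of advice strings proves the lemma.
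\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tworuns}]
Assume the conclusion of Lemma~\ref{lem:gamma}. We construct, one round at a time, a product law $\pi\otimes\pi'$ on $(s,s')$ that is close to $\mu$. Each of $\pi$ and $\pi'$ will be invariant under permutations of the half-edges. Let $\delta_k$ be the total variation distance between $\mu$ and $\pi\otimes\pi'$ after round $k$, so that $\delta_0=0$.

First extend $\pi$ by drawing $y^k$ from $\mu(\cdot\mid s^{<k})$, taken to be uniform on null pasts. Extend $\pi'$ in the same way. By the bound on $\Gamma$ and Pinsker's inequality, the distance is now at most $\delta:=\delta_{k-1}+\eta$.

Next we add the received symbols. Let $B(\cdot\mid h)$ be the conditional law under $\pi_E$ of the symbol written in round $k$, given the history $h$. Define $B'$ from $\pi'_E$ likewise. Under $\pi$, let each half-edge $i$ independently receive a symbol from $B(\cdot\mid\bar h_i)$, and do the same for $\pi'$ with $B'$.

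Before this extension, the half-edge marginal of $\pi\otimes\pi'$ is $\pi_E\otimes\pi'_E$ by permutation invariance, and it is within $\delta$ of $\mu_E$. When two joint laws are within $\delta$ in total variation, their conditional laws are within $2\delta$ on average. Since $\mu_E$ is symmetric, this gives
\[
\E_{(h,h')\sim\mu_E}\Big[\TV\big(P^\mu_k(\cdot\mid h,h'),\,B(\cdot\mid\bar h)\otimes B'(\cdot\mid\bar h')\big)\Big]\le2\delta.
\]
By Proposition~\ref{prop:factor} and Pinsker's inequality, the conditional law under $\mu$ of all symbols received in round $k$ is, on average, within $\eta$ of $\prod_{i=1}^dP^\mu_k(\cdot\mid h_i,h'_i)$. Therefore
\[
\delta_k\le\delta+2d\delta+\eta\le(2d+2)(\delta_{k-1}+\eta).
\]
Since $2d+2\le2^d$ for $d\ge3$, we obtain
\[
\delta_K\le2\cdot2^{dK}\eta=O\big(n^{(\log2-1)/8}\big)=o(1).
\]
So the empirical law of $(x_v,x'_v)$ is within $o(1)$ of a product law, and its covariance $R(x,x')$ is $o(1)$. This holds with high probability and $|R|\le1$, which proves the proposition.
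\end{proof}

\section{The Gibbs overlap beyond the Kesten--Stigum threshold}\label{sec:overlap}

In this section we prove Proposition~\ref{prop:overlap}. Put $\theta=\tanh\beta$, so that $\mu_{\beta,G}(\sigma)\propto\prod_{uv}(1-\theta\sigma_u\sigma_v)$. Suppose for a contradiction that
\begin{equation}\label{eq:rs}
\E\langle R(\sigma,\sigma')^2\rangle_G\to0
\end{equation}
along a subsequence of $n$. All limits below are taken along this subsequence.

For a fixed even $k$, cut $k/2$ distinct uniformly random edges of $G$, oriented at random. Number the freed half-edges so that $2j-1$ and $2j$ were partners, and call the result $G^-$. It is a uniformly random configuration with $k$ numbered unmatched half-edges, so its law is invariant under renumbering them.

Let $\xi_i$ be the spin at the vertex of half-edge $i$, and write $m=m(\sigma)$. After passing to a further subsequence, the law of $(m,\xi)$ under $\mu_{\beta,G^-}$ converges in distribution, for every even $k$, to a random probability measure $\gamma_k$ on $[-1,1]\times\{-1,1\}^k$.

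\begin{lemma}\label{lem:recursion}
Almost surely, for $\gamma_k$-almost every $m$, the conditional probability of $\xi$ given $m$ depends only on the number $r$ of its $+1$ entries. Denoting it by $w_r$, we have for $0\le r\le k-2$
\begin{equation}\label{eq:recursion}
(1-m)(1-\theta)w_{r+2}=2m(1+\theta)w_{r+1}+(1+m)(1-\theta)w_r.
\end{equation}
\end{lemma}

\begin{proof}
Fix a continuous function $\varphi(m,\xi_3,\dots,\xi_k)$, and put $\psi=\varphi\prod_{j\ge2}(1-\theta\xi_{2j-1}\xi_{2j})^{-1}$. Up to a bounded factor, $\langle(\xi_1-m)(1-\theta\xi_1\xi_2)\varphi\rangle_{G^-}$ equals $\langle(\xi_1-m)\psi\rangle_G$. Given $G$ and the other cut edges, the vertex of half-edge $1$ is uniform up to $O(1/n)$ in total variation. Hence
\[
\E\big[\langle(\xi_1-m)\psi\rangle_G^2\big]=\E\big\langle R(\sigma,\sigma')\psi(\sigma)\psi(\sigma')\big\rangle_G+o(1)\to0
\]
by \eqref{eq:rs}. By invariance under renumbering, the same conclusion holds with $(1,2)$ replaced by any pair $i\ne j$.

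We now let $\varphi$ range over a countable dense family. Almost surely, the conditional expectation under $\gamma_k$ of $(\xi_i-m)(1-\theta\xi_i\xi_j)$, given $m$ and the other spins, is zero. In terms of the four probabilities for $(\xi_i,\xi_j)$, this reads
\[
(1-m)\big[(1-\theta)w_{++}+(1+\theta)w_{+-}\big]=(1+m)\big[(1+\theta)w_{-+}+(1-\theta)w_{--}\big].
\]
Exchanging $i$ and $j$ and subtracting gives $w_{+-}=w_{-+}$. So the conditional law is invariant under transpositions, and the display becomes \eqref{eq:recursion}.
\end{proof}

\begin{lemma}\label{lem:uniform}
For every even $k$, almost surely $m=0$ under $\gamma_k$, and the law of $\xi$ is $2^{-k}(1+t\prod_i\xi_i)$ for some random $t\in[-1,1]$.
\end{lemma}

\begin{proof}
First take $k=2d$. Attach a new vertex $v$ to the half-edges $1,\dots,d$ of $G^-$, and a new vertex $v'$ to the others. Up to labels and an error $o(1)$ in total variation, the resulting graph $G^+$ is $\bG_{n+2,d}$ with two uniformly random marked vertices. Therefore
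\[
\E\langle m(\sigma_v+\sigma_{v'})\rangle_{G^+}=2\,\E\langle m^2\rangle_{G^+}+o(1).
\]
Summing over $\sigma_v$ and $\sigma_{v'}$ shows that $\langle m(\sigma_v+\sigma_{v'})\rangle_{G^+}$ is a bounded positive multiple of $\langle m\,\phi(\xi)\rangle_{G^-}$, where
\[
\phi(\xi)=\prod_{i=1}^{2d}(1-\theta\xi_i)-\prod_{i=1}^{2d}(1+\theta\xi_i).
\]
The function $\phi$ is odd, and it is negative when $\xi$ has $r>d$ entries equal to $+1$.

If $m>0$, then \eqref{eq:recursion} gives $w_{r+2}\ge w_r$, and so $w_r\ge w_{2d-r}$ for $r>d$. Pairing $\xi$ with $-\xi$ shows that the conditional mean of $\phi$ given $m$ is at most zero. If $m<0$, all these inequalities are reversed. Thus $m\phi(\xi)$ has nonpositive mean under $\gamma_{2d}$ almost surely, and it follows that $\E\langle m^2\rangle_{G^+}\to0$.

The laws of the old spins under $G$, $G^-$ and $G^+$ have bounded densities with respect to one another. So $\E\langle m^2\rangle_G\to0$, and then $m=0$ under $\gamma_k$ for every $k$. Now \eqref{eq:recursion} says that $w_{r+2}=w_r$, which is the claim.
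\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Let $\ell$ be odd and put $k=(d-2)(\ell+1)+2$. Then $k$ is even and $k\ge\ell+3$. Attach a new path $v_0,\dots,v_\ell$ to the $k$ free half-edges of $G^-$, so that every vertex has degree $d$. Let $u(i)$ be the path vertex joined to half-edge $i$. Up to labels and an error $o(1)$ in total variation, the resulting graph $G^+$ is $\bG_{n+\ell+1,d}$ with a uniformly random non-backtracking path of length $\ell$.

By Lemma~\ref{lem:uniform}, averaging $\prod_i(1-\theta\xi_i\sigma_{u(i)})$ over $\xi$ gives $1+t\theta^kY$ in the limit, where $Y=\prod_i\sigma_{u(i)}$. Let $\E_0$ denote expectation for the Ising model on the path alone, so that $\E_0[\sigma_{v_0}\sigma_{v_\ell}]=-\theta^\ell$. Then $\langle\sigma_{v_0}\sigma_{v_\ell}\rangle_{G^+}$ converges in distribution to
\begin{equation}\label{eq:path}
\frac{-\theta^\ell+t\theta^k\,\E_0[\sigma_{v_0}\sigma_{v_\ell}Y]}{1+t\theta^k\,\E_0[Y]}\le-\frac{1-\theta^3}{2}\,\theta^\ell.
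\end{equation}
Consequently, with high probability over $G^+$, the average of $\langle\sigma_{v_0}\sigma_{v_\ell}\rangle_{G^+}$ over all non-backtracking paths of length $\ell$ is at most the right side of \eqref{eq:path} plus $o(1)$.

For any configuration $\sigma$ on a $d$-regular graph with $N$ vertices and adjacency matrix $A$, the average of $\sigma_{v_0}\sigma_{v_\ell}$ over these paths is $\sigma^{\mathsf T}\Phi_\ell(A)\sigma/N$. Here $\Phi_\ell$ is the normalized non-backtracking polynomial. It satisfies $\Phi_\ell(d)=1$, and $|\Phi_\ell|\le(\ell+1)(d-1)^{-\ell/2}$ on $[-2\sqrt{d-1},2\sqrt{d-1}]$.

Friedman's theorem~\cite{Fri08,Bor20} states that, with high probability, all eigenvalues of a uniformly random simple $d$-regular graph other than the largest have absolute value at most $2\sqrt{d-1}+o(1)$. The configuration model is simple with probability bounded away from zero. So with probability bounded away from zero, the path average is at least $-(\ell+1)(d-1)^{-\ell/2}-o(1)$ for every $\sigma$. Comparing with \eqref{eq:path}, we get
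\[
\frac{1-\theta^3}{2}\,\theta^\ell\le(\ell+1)(d-1)^{-\ell/2}\qquad\text{for every odd }\ell.
\]
This is false for large $\ell$, since $(d-1)\theta^2>1$. Hence \eqref{eq:rs} holds along no subsequence.
\end{proof}

\end{document}
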